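\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Ca}{\mathrm{Cap}_m}
\newcommand{\e}{\varepsilon}

\title[Optimal regularity in the subsolution theorem]{Optimal regularity in the subsolution theorem for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\Subset\C^n$ be strongly $m$-pseudoconvex. We show that if the equation $(dd^cu)^m\wedge\beta^{n-m}=\mu$ has a subsolution which is H\"older continuous of exponent $\alpha$, then its solution with regular boundary values is H\"older continuous of every exponent below $\alpha/m$. The mass of $\mu$ may be infinite, and the bound $\alpha/m$ is optimal for $m\geq2$. We also answer Ko\l odziej's continuous subsolution problem in the negative for all $2\le m\le n$. A subsolution with modulus of continuity $O((\log\log\frac1t)^{-p})$ forces the solution to be continuous when $p>1$, and does not when $p=1$.
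\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex $m$-Hessian equations form a scale which runs from the Poisson equation ($m=1$) to the complex Monge-Amp\`ere equation ($m=n$). Each of them can be solved in the weak sense once a subsolution is known. This paper is about how much of the regularity of the subsolution passes to the solution.

\subsection{Statement of the problem}
Throughout, $1\le m\le n$ and $\Omega\Subset\C^n$ is a strongly $m$-pseudoconvex domain. We put $dd^c=i\partial\bar\partial$, $\beta=dd^c|z|^2$ and $\sigma_m(u)=(dd^cu)^m\wedge\beta^{n-m}$. Given $g\in\mathcal C^0(\partial\Omega)$ and a positive Borel measure $\mu$ on $\Omega$, consider the Dirichlet problem
\begin{equation}\label{eq:Dir}
U\in\SH_m(\Omega)\cap L^\infty(\Omega),\qquad \sigma_m(U)=\mu,\qquad U|_{\partial\Omega}=g .
\end{equation}
By a \emph{subsolution} for $\mu$ we mean a bounded $\varphi\in\SH_m(\Omega)$ such that
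\[
\mu\le\sigma_m(\varphi)\ \text{ on }\Omega,\qquad \varphi|_{\partial\Omega}=0 .
\]
If there is one, then \eqref{eq:Dir} has a unique solution $U_{g,\mu}$ (\cite{Kol95}, \cite{N13}). Two questions arise.

\smallskip
{\it The H\"older continuous subsolution problem:} If $\varphi\in\mathcal C^\alpha(\bar\Omega)$, what is the best H\"older exponent of $U_{g,\mu}$?

\smallskip
{\it The continuous subsolution problem} (Ko\l odziej, see \cite[Question 14]{DGZ16}): If $\varphi\in\mathcal C^0(\bar\Omega)$, is $U_{g,\mu}$ continuous?

\smallskip
We write $\kappa_u$ for the modulus of continuity of $u$. The symbol $\mathcal C^\alpha$ stands for $\mathcal C^{0,\alpha}$ if $0<\alpha\le1$ and for $\mathcal C^{1,\alpha-1}$ if $1<\alpha\le2$.

\subsection{Known results}
H\"older continuity of the solution was proved by N.C. Nguyen for $m=n$ (\cite{N20}), and by Ko\l odziej and Nguyen for general $m$ when $\mu$ has compact support (\cite{KN20b}). Benali and Zeriahi treated all measures of finite mass (\cite[Theorem B]{BZ20}). Their exponent is explicit, and is below $\frac{2}{m+1}(\alpha/2)^m$ even for smooth $g$. Charabati and Zeriahi refined this estimate (\cite{CZ20}). Ko\l odziej and Nguyen then removed the mass condition at the cost of a smaller exponent, and noted that the available exponents are probably far from optimal (\cite{KN24}). In the related setting of Monge-Amp\`ere equations with $L^p$ density on compact K\"ahler manifolds, the supremum of the exponents was recently shown to be $\frac2n(1-\frac1p)$ by means of the K\"ahler-Ricci flow (\cite{HE26}).

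The second problem has a positive answer for $m=1$, by linearity. For $m\ge2$, continuity of the solution is known (\cite{KN20a}, \cite{CZ20}) under the conditions
\begin{equation}\label{eq:oldDini}
\int_{0^+}\frac{\kappa_\varphi(t)^{1/m}}{t}\,dt<\infty\quad(m<n),\qquad
\int_{0^+}\frac{\kappa_\varphi(t)^{1/n}}{t|\log t|}\,dt<\infty\quad(m=n).
\end{equation}
For $m=n$ it is also known under certain symmetry assumptions (\cite{HDLH26}). That paper lists the general question as open.

\subsection{Main new results}
The first result identifies the critical H\"older exponent. No assumption is made on the mass of $\mu$.

\medskip
{\bf Theorem A.} {\it Let $0<\alpha,\theta\le2$ and $\gamma:=\min\{\alpha/m,\theta/2\}$.

1) If $\mu$ has a subsolution $\varphi\in\mathcal C^\alpha(\bar\Omega)$ and $g\in\mathcal C^\theta(\partial\Omega)$, then $U=U_{g,\mu}\in\mathcal C^{\gamma'}(\bar\Omega)$ for every $0<\gamma'<\gamma$. More precisely, if $\gamma<1$ then
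\[
\kappa_U(\delta)\le C\,\delta^{\gamma}\,|\log\delta|^{1/m},\qquad 0<\delta<1/2,
\]
where $C$ depends only on $\Omega,m,\alpha,\theta,\varphi,g$. The logarithm can be dropped if $\theta/2<\alpha/m$ or if $\alpha=2$.

2) Let $m\ge2$ and $\gamma'>\alpha/m$. Then there is a measure $\mu$ of finite mass, with a subsolution in $\mathcal C^\alpha(\bar\Omega)$, such that $U_{0,\mu}\notin\mathcal C^{\gamma'}(\bar\Omega)$.}

\medskip
The term $\theta/2$ is also optimal for $m\geq 2$: on the unit ball, $-(2-2\,\mathrm{Re}\,z_1)^{\theta/2}$ is the solution for $\mu=0$ and $g=-|z-e_1|^\theta$.

The next two results concern continuous subsolutions. The first weakens both conditions in \eqref{eq:oldDini}, and the second shows that some condition is needed.

\medskip
{\bf Theorem B.} {\it Assume that $\mu$ has a subsolution $\varphi\in\mathcal C^0(\bar\Omega)$ such that
\begin{equation}\label{eq:Dini}
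\int_{0^+}\frac{\kappa_\varphi(t)}{t|\log t|}\,dt<\infty .
\end{equation}
Then $U_{g,\mu}\in\mathcal C^0(\bar\Omega)$ for every $g\in\mathcal C^0(\partial\Omega)$.}

\medskip
{\bf Theorem C.} {\it Let $2\le m\le n$. On every strongly $m$-pseudoconvex domain $\Omega\Subset\C^n$ there is an absolutely continuous measure $\mu$ with compact support, which has a subsolution $\varphi\in\mathcal C^0(\bar\Omega)$ with
\[
\kappa_\varphi(t)=O\Big(\frac1{\log\log(1/t)}\Big)\qquad(t\to0),
\]
and for which $U_{0,\mu}$ is discontinuous.}

\medskip
Thus, in the scale $(\log\log\frac1t)^{-p}$, the continuous subsolution theorem holds exactly when $p>1$. Two borderline questions are not settled here. We do not know whether the logarithm in Theorem A can always be dropped. Nor do we know whether every modulus violating \eqref{eq:Dini} allows a counterexample.

\smallskip
{\it Idea of the proof of Theorem A:} We avoid the $L^\infty$-$L^1$ stability estimate used in \cite{GKZ08}, \cite{BZ20}. A transform of Kiselman-Legendre type (\cite{Ki78}, see also \cite{DDGKPZ14}) gives a regularization $\tilde u$ of the solution $u$ whose Laplacian is large wherever $\tilde u>u$. The use of a regularization with controlled Laplacian was suggested by \cite{HE26}. Adding a small multiple of a smoothing $\phi$ of $\varphi$, we obtain a function whose Hessian measure dominates $\sigma_m(\phi)$ there. The error $\sigma_m(\varphi)-\sigma_m(\phi)$ is handled by a new inequality for level sets (Proposition \ref{prop:halving}), which we iterate in the manner of \cite{Kol98}.

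\smallskip
{\it Idea of the proof of Theorem B:} We iterate the same inequality along a sequence of scales. The additional ingredient is that, on a set of very small capacity, $\sigma_m(\phi)$ has a small potential. To prove this we average in one complex direction at a time, adapting a device of Pang, Sun, Wang and Zhou (\cite{PSWZ26}).

\smallskip
{\it Idea of the proof of Theorem C:} The graph of a lacunary polynomial is a curve which resembles a hyperbolic disc of radius about $N$. A perturbation of $|z|^2$ of size $1/N$ creates Hessian mass in a very thin tube around this curve. Each unit of hyperbolic distance then forces the solution to drop by about $1/N$, and these drops add up.

\section{Preliminary results}

\subsection{Hessian potentials}
Let $\Theta_m$ be the cone of real $(1,1)$-forms $A$ with constant coefficients such that $A^k\wedge\beta^{n-k}\ge0$ for $1\le k\le m$. We identify forms with hermitian matrices. We use the following facts from \cite{Ga59}, \cite{Bl05}. The cone $\Theta_m$ is convex and contains the semipositive forms. A form $A$ lies in $\Theta_m$ if and only if
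\begin{equation}\label{eq:dual}
A\wedge A_1\wedge\dots\wedge A_{m-1}\wedge\beta^{n-m}\ge0\quad\text{for all }A_1,\dots,A_{m-1}\in\Theta_m .
\end{equation}
Hence $A\mapsto A^m\wedge\beta^{n-m}$ is increasing on $\Theta_m$. If $m\ge2$, an element of $\Theta_m$ has nonnegative trace on every complex hyperplane.

\begin{lemma}\label{lem:alg}
Let $A,B\in\Theta_m$.

1) $(\mathrm{tr}\,A)\,B^m\wedge\beta^{n-m}\le m\,(\mathrm{tr}\,B)\,A\wedge B^{m-1}\wedge\beta^{n-m}$.

2) Let $B'$ be obtained from $B$ by replacing the last row and the last column by zeros. Then $B'+\frac{B_{n\bar n}}{n-m+1}\,\beta\in\Theta_m$.
\end{lemma}

\begin{proof}
1) We may assume that $B$ is an interior point of $\Theta_m$. By \cite{Ga59}, the roots of $s\mapsto(sB-A)^m\wedge\beta^{n-m}$ are real and nonnegative, and $sB-A\in\Theta_m$ as soon as $s$ is at least the largest root. The sum of the roots is
\[
s_0=m\,\frac{A\wedge B^{m-1}\wedge\beta^{n-m}}{B^m\wedge\beta^{n-m}} .
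\]
So $s_0B-A\in\Theta_m$, and its trace is nonnegative.

2) This computation comes from the proof of \cite[Proposition 3.2]{PSWZ26}. Let $A_j\in\Theta_m$ and $T=A_1\wedge\dots\wedge A_{m-1}\wedge\beta^{n-m}$. On $\C^{n+1}\ni(z,\zeta)$, pull back the $A_j$ by $(z,\zeta)\mapsto z$ and pull back $B$ by $(z,\zeta)\mapsto(z_1,\dots,z_{n-1},\zeta)$. This only adds a zero eigenvalue, so \eqref{eq:dual} applies to these forms in $\C^{n+1}$. It reads $B_{n\bar n}\,\beta\wedge T+(n-m+1)B'\wedge T\ge0$. Now use \eqref{eq:dual} in $\C^n$.
\end{proof}

A subharmonic function $u$ is $m$-subharmonic, written $u\in\SH_m$, if $dd^cu$ satisfies \eqref{eq:dual} in the sense of currents. Strong $m$-pseudoconvexity means that $\Omega$ has a smooth defining function $\rho$ which is strictly $m$-subharmonic near $\bar\Omega$. We normalize $\rho$ so that $\rho-|z|^2\in\SH_m(\Omega)$.

Fix a smooth kernel $\chi\ge0$ of integral $1$, supported in the closed unit ball, which is a nonincreasing function of $|z|$. Put $\chi_\delta=\delta^{-2n}\chi(\cdot/\delta)$ and $\Omega_\delta=\{z\in\Omega:\mathrm{dist}(z,\partial\Omega)>\delta\}$. If $u\in\SH_m(\Omega)$ is bounded, then $u_\delta=u\star\chi_\delta$ is smooth and $m$-subharmonic on $\Omega_\delta$, it decreases to $u$ as $\delta\downarrow0$, and $|D^2u_\delta|\le C\delta^{-2}\|u\|_\infty$. If $u\in\mathcal C^\alpha(\bar\Omega)$, subtracting an affine function gives
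\begin{equation}\label{eq:moll}
u_\delta-u\le C\delta^\alpha,\qquad|D^2u_\delta|\le C\delta^{\alpha-2}\qquad\text{on }\Omega_\delta .
\end{equation}
The next lemma is a variant of results in \cite{GKZ08} and \cite{Ze20}.

\begin{lemma}\label{lem:mean}
Let $\varpi(\delta)=\delta^\gamma(1+\log^+\frac1\delta)^p$ with $0<\gamma<1$ and $p\ge0$. Let $u$ be bounded and subharmonic on $\Omega$. Assume that $|u(z)-g(y)|\le\varpi(|z-y|)$ for $z\in\Omega$, $y\in\partial\Omega$, and that $u_\delta-u\le\varpi(\delta)$ on $\Omega_\delta$ for all $\delta$. Then $\kappa_u\le C(n,\gamma,p)\,\varpi$.
\end{lemma}

\begin{proof}
Put $u^r=u\star\chi_r\star\chi_r$, so that $|u^r-u|\le2\varpi(r)$ on $\Omega_{2r}$. From $u^{2r}-u^r=(u_{2r}-u_r)\star(\chi_{2r}+\chi_r)$ we get $|\nabla(u^{2r}-u^r)|\le C\varpi(r)/r$ on $\Omega_{4r}$. The boundary estimate gives $|\nabla u^r|\le C\varpi(r)/r$ on $\Omega_{2r}\setminus\Omega_{4r}$. Since $\varpi(2^jr)\le2^{j\gamma}\varpi(r)$, summing over dyadic scales yields $|\nabla u^r|\le C\varpi(r)/r$ on all of $\Omega_{2r}$. Now let $|z-z'|=r$. If $z\in\Omega_{3r}$, compare $u$ with $u^r$ on the segment $[z,z']$. Otherwise $z$ and $z'$ are within $4r$ of one boundary point.
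\end{proof}

\subsection{Complex Hessian operators}
We rely on the potential theory of \cite{Bl05}, \cite{DK14}, \cite{Lu12}. For bounded $m$-subharmonic $u_j$, the products $dd^cu_1\wedge\dots\wedge dd^cu_m\wedge\beta^{n-m}$ are positive measures which depend symmetrically and multilinearly on the $u_j$. They put no mass on points. The Chern-Levine-Nirenberg inequality on balls of radius $\delta$ gives
\begin{equation}\label{eq:CLN}
\int_{\Omega_{2\delta}}\sigma_m(u)\le C\delta^{-2m}\|u\|_\infty^m .
\end{equation}

We use the \emph{comparison principle} in two forms. Let $u,v,u_1,\dots,u_{m-1}$ be bounded and $m$-subharmonic on a bounded open set $D$. First, if $\liminf_{\partial D}(u-v)\ge0$ and $\sigma_m(u)\le\sigma_m(v)$, then $v\le u$. Second, if $\{u<v\}\Subset D$ and $T=dd^cu_1\wedge\dots\wedge dd^cu_{m-1}\wedge\beta^{n-m}$, then
\begin{equation}\label{eq:CP}
\int_{\{u<v\}}dd^cv\wedge T\le\int_{\{u<v\}}dd^cu\wedge T .
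\end{equation}
By repeated use of \eqref{eq:CP}, for $0\le k\le m$,
\begin{equation}\label{eq:CP2}
\int_{\{u<v\}}(dd^cv)^k\wedge(dd^cu)^{m-k}\wedge\beta^{n-m}\le\int_{\{u<v\}}\sigma_m(u).
\end{equation}

The capacity of a Borel set $E\subset\Omega$ is
\[
\Ca(E)=\sup\Big\{\int_E\sigma_m(w):\ w\in\SH_m(\Omega),\ -1\le w\le0\Big\}.
\]
Testing with a multiple of $\rho$ shows that the Lebesgue measure satisfies $\lambda_{2n}\le C\,\Ca$.

\begin{lemma}\label{lem:cap}
Let $u,v$ be bounded and $m$-subharmonic on an open set $D\subset\Omega$. Put $E(s)=\{v>u+s\}$ and assume $E(0)\Subset D$. Then for $s\ge0$ and $\tau>0$,
\[
\tau^m\,\Ca(E(s+\tau))\le\int_{E(s)}\sigma_m(u).
\]
If the right-hand side vanishes, then $v\le u+s$ on $D$.
\end{lemma}

\begin{proof}
If $w\in\SH_m(\Omega)$ and $-1\le w\le0$, then $E(s+\tau)\subset\{v+\tau w>u+s\}\subset E(s)$. Apply \eqref{eq:CP2} on the middle set. If the right-hand side vanishes, then $v\le u+s$ almost everywhere, hence everywhere by subharmonicity.
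\end{proof}

We also need the capacity estimate of Benali and Zeriahi (see \cite{KN24} for another proof).

\begin{theorem}[{\cite[Theorem A]{BZ20}}]\label{thm:BZ}
Let $\varphi\in\SH_m(\Omega)$ be H\"older continuous on $\bar\Omega$ and vanish on $\partial\Omega$. There are $A_0,\e_0>0$ such that $\int_E\sigma_m(\varphi)\le A_0\,\Ca(E)^{1+\e_0}$ for all Borel sets $E\subset\Omega$ with $\Ca(E)\le1$.
\end{theorem}

\subsection{Viscosity subsolutions}
The following is due to H.C. Lu.

\begin{proposition}[\cite{Lu13}]\label{prop:visc}
Let $u$ be bounded and $m$-subharmonic near $z_0$, let $\Xi$ be of class $C^2$, and assume that $u-\Xi$ has a local maximum at $z_0$. Then $dd^c\Xi(z_0)\in\Theta_m$. If moreover $\sigma_m(u)\ge F\beta^n$ near $z_0$ with $F\geq0$ continuous, then $\sigma_m(\Xi)\ge F\beta^n$ at $z_0$.
\end{proposition}

\section{Level sets and regularization}

\subsection{Decay of the mass of level sets}
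The following estimate allows us to replace the subsolution $\varphi$ by any $m$-subharmonic function which is uniformly close to it.

\begin{proposition}\label{prop:halving}
Let $u,\varphi,\phi,V$ be bounded and $m$-subharmonic on a bounded open set $D$, with $\mu:=\sigma_m(u)\le\sigma_m(\varphi)$ and $|\varphi-\phi|\le\e$. Let $0<t\le1$, $v=V+2t\varphi$ and $E(s)=\{v>u+s\}$. Assume that $E(0)\Subset D$ and that $\sigma_m(v)\ge4\sigma_m(\phi)$ on $E(0)$. Then
\[
\mu\big(E(s+10\,\e\,t^{1-m})\big)\le\tfrac12\,\mu(E(s)),\qquad s\ge0 .
\]
\end{proposition}

\begin{proof}
Put $K=4t^{1-m}$, $v'=V+t\varphi+t\phi$ and
\[
F=\{v+K\varphi>u+K\phi+s+(2t+K)\e\},\qquad G=\{v'>u+s+t\e\}.
\]
Since $|v'-v|\le t\e$ and $2t+2K\le10t^{1-m}$, we have
\[
E(s+10\e t^{1-m})\subset F\subset E(s+2t\e)\subset G\subset E(s).
\]
Let $S=\sum_{j=0}^{m-1}(dd^c\varphi)^j\wedge(dd^c\phi)^{m-1-j}\wedge\beta^{n-m}$. Then $\sigma_m(\varphi)-\sigma_m(\phi)=dd^c(\varphi-\phi)\wedge S$, and \eqref{eq:CP} on $F$ gives
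\[
K\int_F\big(\sigma_m(\varphi)-\sigma_m(\phi)\big)\le\int_Fdd^c(u-v)\wedge S\le\int_Gdd^cu\wedge S .
\]
Expanding $(dd^cv')^{m-1}$ and using \eqref{eq:CP2} on $G$, we find
\[
t^{m-1}\int_Gdd^cu\wedge S\le\int_Gdd^cu\wedge(dd^cv')^{m-1}\wedge\beta^{n-m}\le\mu(G)\le\mu(E(s)).
\]
Also $\int_F\sigma_m(\phi)\le\frac14\int_{E(s)}\sigma_m(v)\le\frac14\mu(E(s))$ by \eqref{eq:CP2}. Altogether,
\[
\mu(F)\le\int_F\sigma_m(\varphi)\le\tfrac14\mu(E(s))+\tfrac14\mu(E(s)).\qedhere
\]
\end{proof}

\subsection{A regularization with large Laplacian}

\begin{lemma}\label{lem:KL}
Let $u\in\SH_m(\Omega)$ be bounded and let $\delta,\Lambda>0$. There is $\tilde u\in\SH_m(\Omega_\delta)$ with
\[
\max\{u,u_\delta-\Lambda\delta^2\}\le\tilde u\le u_\delta,
\]
such that $\{\tilde u>u\}$ is open and $\Delta\tilde u\ge4^{-n-1}\Lambda$ on this set.
\end{lemma}

\begin{proof}
Viewing $\chi$ as a function of the radius, put $\tilde\chi(z)=\int_{|z|}^\infty s\chi(s)\,ds$. Then $0\le\tilde\chi\le\chi$ and $\nabla\tilde\chi=-z\chi$. Hence $\partial_s\chi_s=s\,\Delta\tilde\chi_s$, where $\tilde\chi_s=s^{-2n}\tilde\chi(\cdot/s)$. For $r/2\le s\le r$ we have $\tilde\chi_s\le4^n\chi_r$. Since $\Delta u\ge0$, integration in $s$ gives
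\begin{equation}\label{eq:dyadic}
u_r-u_{r/2}\le4^nr^2\,\Delta u_r\qquad\text{on }\Omega_r .
\end{equation}
Let $r_j=2^{-j}\delta$, $f_j=u_{r_j}-\Lambda r_j^2$ and $\tilde u=\sup_{j\ge0}f_j$. The stated bounds are clear. The $m$-subharmonic functions $\max\{f_0,\dots,f_{J-1},u_{r_J}\}$ decrease to $\tilde u$ as $J\to\infty$, so $\tilde u\in\SH_m(\Omega_\delta)$.

Suppose $\tilde u(z)>u(z)$, and choose $J$ with $u_{r_J}(z)<\tilde u(z)$. As $f_j\le u_{r_J}$ for $j\ge J$, we have $\tilde u=\max_{j<J}f_j>u_{r_J}\ge u$ near $z$. Only the indices with $f_j(z)=\tilde u(z)$ matter near $z$. For these, $f_j(z)\ge f_{j+1}(z)$, so \eqref{eq:dyadic} gives $\Delta f_j(z)\ge\frac34\,4^{-n}\Lambda$. Thus, near $z$, $\tilde u$ is the maximum of finitely many smooth functions with Laplacian larger than $4^{-n-1}\Lambda$.
\end{proof}

\subsection{Averages on complex discs}
This subsection is needed only for Theorem B. Fix a smooth function $0\le\xi\le1$ with compact support in the unit disc, equal to $1$ on $\{|\zeta|\le\frac12\}$. Let $v<0$ be smooth and $m$-subharmonic, let $e$ be a coordinate vector and let $R>0$. Put $G=\sqrt{-v}$ and $k(\zeta)=\xi(\zeta/R)^2$. The function $-G$ is $m$-subharmonic, hence so is
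\begin{equation}\label{eq:Psi}
\Psi(z)=-\int_{\C}G(z+\zeta e)\,k(\zeta)\,d\lambda_2(\zeta).
\end{equation}

\begin{lemma}\label{lem:disc}
Let $0<r\le R/4$. Assume that $G(z+\zeta e)\ge G_0\geq0$ for $|\zeta|\le r$, and let $\bar G$ be the mean of $G(z+\zeta e)$ over $|\zeta|<R$. Then
\[
dd^c\Psi(z)-\Big(\frac{c\,G_0}{\log(R/r)}-C\bar G\Big)\beta\in\Theta_m,
\]
where $c,C>0$ depend only on $n$.
\end{lemma}

\begin{proof}
Take $e=e_n$. We have $dd^c(-G)=\frac1{2G}dd^cv+\frac1G\,i\partial G\wedge\bar\partial G$. So the complex Hessian of $\Psi$ at $z$ is $B+P$, where $B\in\Theta_m$ and $P_{j\bar l}=\int G^{-1}G_jG_{\bar l}\,k\,d\lambda_2$. Integration by parts in $\zeta$ gives
\[
|\Psi_{n\bar n}|=\Big|\int G\,k_{\zeta\bar\zeta}\Big|\le C\bar G,\qquad\Psi_{j\bar n}=\int G_j\,k_{\bar\zeta}\quad(j<n).
\]
Since $|\nabla k|^2\le CR^{-2}k$, the Cauchy-Schwarz inequality shows that
\[
\Big|\sum_{j<n}y_j\Psi_{j\bar n}\Big|^2\le C\bar G\sum_{j,l<n}P_{j\bar l}\,y_j\bar y_l\qquad(y\in\C^{n-1}).
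\]
The mixed terms of the Hessian are therefore absorbed by the upper left block of $P$ and by $C\bar G\beta$. In the notation of Lemma \ref{lem:alg}, this gives $dd^c\Psi(z)\ge B'-C\bar G\beta$. Moreover $B_{n\bar n}=\Psi_{n\bar n}-P_{n\bar n}\le C\bar G-P_{n\bar n}$. By Lemma \ref{lem:alg}, 2),
\[
dd^c\Psi(z)-\big(P_{n\bar n}/n-C\bar G\big)\beta\in\Theta_m .
\]
It remains to bound $P_{n\bar n}$ from below. Put $H(\zeta)=G(z+\zeta e)^{1/2}$. Then $P_{n\bar n}\ge\int_{|\zeta|<R/2}|\nabla H|^2$. For $R/4\le s\le R/2$, the Cauchy-Schwarz inequality on a ray gives
\[
G_0\le2H(se^{i\vartheta})^2+2\log(R/r)\int_r^{R/2}|\nabla H(\tau e^{i\vartheta})|^2\,\tau\,d\tau .
\]
Averaging in $s$ and $\vartheta$, we obtain $G_0\le C\bar G+C\log(R/r)P_{n\bar n}$.
\end{proof}

\section{Hessian measures on thin tubes}\label{sec:tube}

Here we construct the building block for Theorem C. We assume that $2\le m\le n$ and $\{|z|\le2\}\subset\Omega$, and write $z=(z_1,z')$. The integer $N$ is always taken sufficiently large.

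\subsection{A lacunary curve}
Put $q=100$, $X=q^{5N}$, $\e=q^{-3N}$ and
\[
\zeta=Nz_1-4,\qquad f(\zeta)=\frac1{2\sqrt N}\sum_{k=0}^{N+1}\zeta^{q^k},\qquad w=z_2-f(\zeta).
\]
Where $0<|\zeta|<1$, respectively $0<|w|<1$, we define
\[
s=-\log|\zeta|,\quad a_1=\log s,\qquad\qquad x=-\log|w|,\quad a_2=\log(x/X).
\]
The functions $s$ and $x$ are pluriharmonic, so
\[
\omega_j:=i\partial a_j\wedge\bar\partial a_j=-dd^ca_j\qquad(j=1,2).
\]
Explicitly, $i\,d\zeta\wedge d\bar\zeta=4s^2|\zeta|^2\omega_1$ and $i\,dw\wedge d\bar w=4x^2|w|^2\omega_2$.

With $y_k=q^ks$ we have $2\sqrt N\,s\,\zeta f'(\zeta)=\sum_ky_k\zeta^{q^k}$, and the $k$-th term has modulus $y_ke^{-y_k}$. The sum of these moduli is at most $2$. If $1\le y_k\le2$, then the $k$-th term has modulus at least $2e^{-2}>0.27$, while the others add up to less than $0.03$. Hence
\begin{equation}\label{eq:lac}
i\,df\wedge d\bar f\le\frac4N\,\omega_1,\qquad
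i\,df\wedge d\bar f\ge\frac1{25N}\,\omega_1\ \text{ on }I:=\bigcup_{k=0}^{N+1}\{1\le y_k\le2\}.
\end{equation}

Consider the compact set $Y$ and the open set $W\subset Y$ given by
\begin{align*}
Y&=\{|a_1+N|\le N,\ |a_2-a_1|\le N,\ |z'|\le1\},\\
W&=\{|a_1+N|<N,\ |a_2-a_1|<5n,\ |z'|<1\}.
\end{align*}
On $Y$ we have $x\ge Xe^{-3N}\ge q^{4N}$. Together with \eqref{eq:lac} and $z_2=f+w$, this gives
\begin{equation}\label{eq:eucl}
dd^c(|z_1|^2+|z_2|^2)\le\frac9N(\omega_1+\omega_2)\qquad\text{on }Y.
\end{equation}
On a fixed ball containing $\Omega$ we have $|w|+|\nabla w|\le\exp(q^{2N})$. Also $|f(-4)|\to\infty$ as $N\to\infty$, so $|w|\ge1$ on $\Omega\cap\{z_1=0\}$. The plurisubharmonic function $\ell:=\e\log|w|-1/N$ therefore satisfies
\begin{equation}\label{eq:ell}
\ell\le0\ \text{ on }\Omega,\qquad\ell\ge-1/N\ \text{ on }\Omega\cap\{z_1=0\},\qquad\ell\le-q^N\ \text{ on }Y.
\end{equation}

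\subsection{A small perturbation with large Hessian}

\begin{proposition}\label{prop:eta}
There are $c_1,C_1>0$ depending only on $n$ and, for each large $N$, a function $\eta\in\mathcal C^0(\bar\Omega)$ with the following properties.

$(i)$ $|\eta|\le5/N$, the function $\eta+C_1|z|^2$ is plurisubharmonic on $\Omega$, and $\eta$ is plurisubharmonic near $\Omega\cap\{|\zeta|\ge1\}$.

$(ii)$ On $W$, $\eta$ is smooth and $dd^c\eta+C_1\beta\ge\frac{c_1}N(\omega_1+\omega_2)$.

$(iii)$ If $\log\frac1\delta\ge X^2$, then $\kappa_\eta(\delta)\le C\exp\big(-\frac12\sqrt{\log(1/\delta)}\big)$, with $C$ independent of $N$.
\end{proposition}

\begin{proof}
Fix a smooth function $0\le\xi\le1$ on $\mathbb R$, supported in $[\frac1q,2]$ and equal to $1$ on $[\frac3{2q},\frac32]$. For $0\le k\le N$ let $\xi_k=\xi(y_k)$, extended by $0$. These are smooth functions of $\zeta$ with compact support in $\{0<|\zeta|<1\}$. At each point at most two of them are nonzero, and at least one equals $1$ if $e^{-2N}\le s\le1$. Their derivatives vanish outside $I$. Put $\varrho=\min\{|w|,e^{-N}\}$ and
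\[
\psi_0=\frac1N\sum_{k=0}^N\xi_k^2\,\big(|\zeta|^{q^k}+\varrho^{q^k/X}\big),\qquad\text{so that}\quad0\le\psi_0\le\frac4N .
\]
We first work on $\{0<|w|<e^{-N}\}$. There the bracket equals $e^{-y_k}+e^{-y_k'}$, with $y_k'=q^kx/X=y_ke^{a_2-a_1}$. If $y\ge0$ is pluriharmonic, then by the Cauchy-Schwarz inequality and \eqref{eq:lac},
\begin{align*}
dd^c(\xi_k^2e^{-y})&\ge e^{-y}\big(\tfrac12\xi_k^2\,i\partial y\wedge\bar\partial y+dd^c\xi_k^2-8\,i\partial\xi_k\wedge\bar\partial\xi_k\big)\\
&\ge\tfrac12\xi_k^2e^{-y}\,i\partial y\wedge\bar\partial y-CN\,\mathbf 1_{\mathrm{supp}\,\xi_k}\,i\,df\wedge d\bar f .
\end{align*}
Since $i\,df\wedge d\bar f\le2dd^c(|z_2|^2+|w|^2)$, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:psi0}
dd^c\psi_0+C_1dd^c(|z_2|^2+|w|^2)\ge\frac1{2N}\sum_k\xi_k^2\big(y_k^2e^{-y_k}\omega_1+y_k'^{\,2}e^{-y_k'}\omega_2\big).
\end{equation}
Thus $\psi_0+C_1(|z_2|^2+|w|^2)$ is plurisubharmonic on $\{0<|w|<e^{-N}\}$. Being continuous, it is plurisubharmonic across $\{w=0\}$ too. Now set
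\[
\psi=\psi_0+C_1\varrho^2-\frac5N,\qquad\eta=\max\{\psi,\ \e\log|w|\}.
\]
We have $-\frac5N\le\psi\le-\frac1{2N}$. Hence $\eta=\e\log|w|$ near $\{|w|\ge e^{-N}\}$, and $\eta=\psi$ on $Y$. Property $(i)$ follows, because $\psi_0$ vanishes near $\{|\zeta|\ge1\}$.

At a point of $W$, choose $k$ with $\xi_k=1$. Then $y_k$ and $y_k'$ lie in a compact subset of $]0,\infty[$ which depends only on $n$. So \eqref{eq:psi0} gives $(ii)$.

For $(iii)$, let $|z-\tilde z|\le\delta$ with $\log\frac1\delta\ge X^2$. Then $|w(z)-w(\tilde z)|\le\delta^{1/2}$, so each $\varrho^{q^k/X}$ varies by at most $\delta^{1/(2X)}$. The functions $\xi_k^2$ and $\xi_k^2|\zeta|^{q^k}$ are Lipschitz in $z$ with constant $q^{2N}$. As $\psi\ge-5/N$, we may replace $\e\log|w|$ in the definition of $\eta$ by $\max\{\e\log|w|,-5/N\}$, which is Lipschitz in $w$ with constant $\exp(q^{3N})$. It follows that $|\eta(z)-\eta(\tilde z)|\le C\delta^{1/(2X)}$, which gives $(iii)$.
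\end{proof}

\subsection{Oscillation in the tube}
Put $\vartheta=\beta+\frac{c_1}N(\omega_1+\omega_2)$ on $W$, and $A=\min\{\frac12,\frac{c_1}{28n}\}$. Note that $A$ does not depend on $N$.

\begin{proposition}\label{prop:osc}
If $u\in\SH_m(\Omega)$ is bounded, $u\le0$, and $\sigma_m(u)\ge\vartheta^m\wedge\beta^{n-m}$ on $W$, then $\inf_Yu<-A/3$.
\end{proposition}

\begin{proof}
Suppose that $u\ge-A/3$ on $Y$. Put $y=a_2-a_1$ and
\[
\Xi=A|z'|^2+\frac AN\Big(\frac{(a_1+N)^2}N+y^2\Big).
\]
Then $\Xi\ge A$ on $\partial Y$. The mean of $|f|^2$ on the circle $\{a_1=-N\}$ is at most $\frac{N+2}{4N}$. So $Y$ contains a point with $a_1=a_2=-N$ and $|z'|^2\le\frac12$, and at this point $u-\Xi\ge-5A/6$. Hence $u-\Xi$ attains its maximum over $Y$ at an interior point $z_0$. By Proposition \ref{prop:visc}, $dd^c\Xi(z_0)\in\Theta_m$.

We have $dd^cy=\omega_1-\omega_2$ and $i\partial y\wedge\bar\partial y\le2(\omega_1+\omega_2)$. Therefore, on $Y$,
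\begin{equation}\label{eq:Xi}
dd^c\Xi\le A\beta+\frac AN\big(8(\omega_1+\omega_2)+2y(\omega_1-\omega_2)\big).
\end{equation}
Let $e\in\C^2\times\{0\}$ be a unit vector. Since $m\ge2$, the trace of $dd^c\Xi(z_0)$ on the hyperplane spanned by $e,e_3,\dots,e_n$ is nonnegative. As $\Xi_{j\bar j}=A$ for $j\ge3$, this means that $dd^c\Xi(z_0)+(n-2)A\beta\ge0$ on $\C^2\times\{0\}$. With \eqref{eq:eucl} and \eqref{eq:Xi} we get
\[
(9n-1)(\omega_1+\omega_2)+2y(\omega_1-\omega_2)\ge0\qquad\text{at }z_0 .
\]
The forms $\omega_1,\omega_2$ are positive multiples of $i\,d\zeta\wedge d\bar\zeta$ and $i\,dw\wedge d\bar w$, and $(\zeta,w)$ are coordinates on $\C^2$. So $|y(z_0)|<5n$, that is, $z_0\in W$. Then \eqref{eq:Xi} gives
\[
dd^c\Xi(z_0)\le A\beta+\frac{14nA}N(\omega_1+\omega_2)\le\tfrac12\vartheta .
\]
Thus $\sigma_m(\Xi)\le2^{-m}\vartheta^m\wedge\beta^{n-m}$ at $z_0$, which contradicts Proposition \ref{prop:visc}.
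\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of 1)]
Decreasing $\theta$ if necessary, we may assume $\gamma<1$. Put $u=U_{g,\mu}$. Note that $\varphi\le0$. No constant below depends on $\mu$.

{\it Step 1: the boundary.} For $y\in\partial\Omega$ there is an affine function $l_y$, with uniformly bounded gradient, such that $|g(z)-l_y(z)|\le C_0|z-y|^\theta$ on $\partial\Omega$. The function $b_y=-C_0(|z-y|^2-\rho)^{\theta/2}$ is $m$-subharmonic, being a convex increasing function of $\rho-|z-y|^2$. The comparison principle and the maximum principle give $l_y+b_y+\varphi\le u\le l_y-b_y$. Hence
\begin{equation}\label{eq:bdry}
|u(z)-g(y)|\le C|z-y|^\gamma\qquad(z\in\Omega,\ y\in\partial\Omega).
\end{equation}
In particular $u_\delta-u\le C_2\delta^\gamma$ on $\Omega_\delta\setminus\Omega_{2\delta}$.

{\it Step 2: a competitor.} Let $\delta$ be small and $0<t\le1$. Put $D=\Omega_\delta$ and $\phi=\varphi_\delta\le0$. By \eqref{eq:moll}, we have $|\varphi-\phi|\le\e:=C\delta^\alpha$ and $\Delta\phi\le M:=C\delta^{\alpha-2}$ on $D$. Let $\tilde u$ be given by Lemma \ref{lem:KL} with $\Lambda=4^{n+2}t^{1-m}M$, and set
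\[
v=\tilde u+t\phi+2t\varphi-C_2\delta^\gamma,\qquad E(s)=\{z\in D:v>u+s\}.
\]
Then $E(0)\subset\Omega_{2\delta}\cap\{\tilde u>u\}$. We apply Lemma \ref{lem:alg}, 1) with $A=dd^c\tilde u$ and $B=dd^c\phi$. This is legitimate by regularization, since the inequality is linear in $A$ and $\phi$ is smooth. On $\{\tilde u>u\}$ we obtain
\[
\sigma_m(v)\ge m\,t^{m-1}dd^c\tilde u\wedge(dd^c\phi)^{m-1}\wedge\beta^{n-m}\ge t^{m-1}\frac{\Delta\tilde u}M\,\sigma_m(\phi)\ge4\sigma_m(\phi).
\]
By Proposition \ref{prop:halving} and \eqref{eq:CLN}, for every integer $N\ge0$,
\begin{equation}\label{eq:decay}
\mu\big(E(10N\e t^{1-m})\big)\le C\,2^{-N}\delta^{-2m}.
\end{equation}

{\it Step 3: end of the iteration.} Let $\e_0$ be as in Theorem \ref{thm:BZ}, and fix $b>0$ with $(1-bm)(1+\e_0)>1$. Suppose that $\mu(E(s))\le2^{-k}$, with $k$ larger than a uniform constant. By Lemma \ref{lem:cap} and Theorem \ref{thm:BZ},
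\[
\mu\big(E(s+2^{-bk})\big)\le A_0\,2^{-k(1-bm)(1+\e_0)}\le2^{-k-1}.
\]
Iterating, we get $\mu(E(s+C2^{-bk}))=0$, and so $v\le u+s+C2^{-bk}$ on $D$ by Lemma \ref{lem:cap}.

Take the least $k$ with $2^{-bk}\le\delta$. By \eqref{eq:decay}, the above applies with $s=10N\e t^{1-m}$ for some $N\le C|\log\delta|$. Since $\tilde u\ge u_\delta-\Lambda\delta^2$, we conclude that
\[
u_\delta-u\le C\big(\delta^\gamma+t+t^{1-m}\delta^\alpha|\log\delta|\big)\qquad\text{on }\Omega_\delta .
\]
The choice $t=(\delta^\alpha|\log\delta|)^{1/m}$ gives
\[
u_\delta-u\le C\big(\delta^\gamma+(\delta^\alpha|\log\delta|)^{1/m}\big).
\]
In view of \eqref{eq:bdry}, Lemma \ref{lem:mean} yields the stated modulus of continuity. No logarithm appears if $\gamma<\alpha/m$.

Finally let $\alpha=2$. Then $\sigma_m(\varphi)\le C\beta^n$, so we may replace $\varphi$ by a multiple of $\rho$. In Step 2 we can now take $\phi=\varphi$, $\e=0$ and $M=C$. Then \eqref{eq:decay} gives $\mu(E(0))=0$, hence $v\le u$. With $t=\delta^{2/m}$ we get $u_\delta-u\le C\delta^\gamma$, and we conclude as before.
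\end{proof}

\begin{proof}[Proof of 2)]
The example is modelled on that of Pli\'s (\cite{Pl05}, see also \cite{GKZ08}). Assume $0\in\Omega$, and let $b$ be an even integer so large that
\[
a:=\frac\alpha m+\frac{2(m-1)}{mb}<\min\{\gamma',2\}.
\]
Put $Q=|z_1|^2+|z'|^{2b}$. Since $\log Q$ is plurisubharmonic, for $0<c\le1$ we have
\[
c^2Q^{c-1}dd^cQ\le dd^cQ^c\le c\,Q^{c-1}dd^cQ\qquad\text{off the origin}.
\]
One eigenvalue of $dd^cQ$ is $1$, and the others are at most $b^2Q^{1-1/b}$. Hence on $\Omega$,
\[
\sigma_m(Q^{a/2})\le C\,Q^{\frac{ma}2-m+(m-1)(1-\frac1b)}\beta^n=C\,Q^{\frac\alpha2-1}\beta^n\le C'\sigma_m(Q^{\alpha/2}+|z|^2).
\]
The function $Q^{\alpha/2}=|(z_1,|z'|^b)|^\alpha$ is of class $\mathcal C^\alpha$, and it is smooth off the origin.

Let $u$ be a regularized maximum of $Q^{a/2}-c_0$ and $A_1\rho$, with first $c_0$ and then $A_1$ large. It is $m$-subharmonic and smooth on $\bar\Omega\setminus\{0\}$. It equals $Q^{a/2}-c_0$ near $0$ and $A_1\rho$ near $\partial\Omega$. Thus $\mu:=\sigma_m(u)$ has finite mass and $u=U_{0,\mu}$. Let $\xi$ be a cut-off function in $\Omega$ equal to $1$ near $0$. For large $A_2$ and $A_3$, the function $A_3(\xi Q^{\alpha/2}+A_2\rho)$ is a subsolution for $\mu$ of class $\mathcal C^\alpha$. But $u(z_1,0)=|z_1|^a-c_0$ near $0$, so $u\notin\mathcal C^{\gamma'}$.
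\end{proof}

\subsection{Proof of Theorem B}
Write $\kappa=\kappa_\varphi$. The next lemma does not use \eqref{eq:Dini}.

\begin{lemma}\label{lem:absorb}
Let $d>0$. There are $b,C>0$ such that the following holds for all large $k$, with $L=2^{bk}$ and $h=e^{-L}$. If $E\subset\Omega_d$ is a Borel set with $\Ca(E)\le2^{-k}$, then the solution $w$ of $\sigma_m(w)=\mathbf 1_E\,\sigma_m(\varphi_h)$, $w|_{\partial\Omega}=0$, satisfies
\[
-\kappa(1/L)-C/L\le w\le0 .
\]
\end{lemma}

\begin{proof}
The measure $h^{2m}\mathbf 1_E\sigma_m(\varphi_h)$ has a fixed multiple of $\rho$ as a subsolution. So $w$ exists, and $\kappa_w(\delta)\le Ch^{-2}\delta^{1/(2m)}$ by Theorem A. With $r=h^{6m}$ we get $\kappa_w(r)\le Ch$.

Choose $A_1$ with $A_1\rho<-1-\|\varphi\|_\infty$ on $\Omega_d$. For small $h$, the function $\max\{\varphi_h-1,A_1\rho\}$, extended by $A_1\rho$ outside $\Omega_h$, is $m$-subharmonic and uniformly bounded on $\Omega$. It equals $\varphi_h-1$ on $\Omega_d$. Hence $\sigma_m(w)$ has mass at most $C2^{-k}$, and $w\ge\max\{A_1\rho,-C\}$ by the comparison principle. Lemma \ref{lem:cap} gives $\lambda_{2n}(\{w<-s\})\le Cs^{-m}2^{-k}$ for $s>0$. It follows that
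\[
\|w\|_{L^1}\le C\,2^{-k/(m+1)},\qquad O:=\{w<-2/L\}\subset\Omega_{c/L},
\]
where $c>0$ depends on $d$ but not on $k$ or $E$.

Let $R=L^{-n-3}$ and $v_0=w\star\chi_r-h$. For $1\le j\le n$, let $v_j(z)$ be the mean of $v_{j-1}(z+\zeta e_j)$ over $|\zeta|<R$, and let $\Psi_j$ be the function \eqref{eq:Psi} built from $v_{j-1}$ and $e_j$. All these functions are smooth, negative and $m$-subharmonic near $\bar O$. Each $v_j$ varies by at most $Ch$ over distances at most $r$.

Put $\tau_j=L^{-1-3j}$ and let $z\in O$. Then $-v_0(z)\ge\tau_0$. On the other hand, if $b$ is small enough in terms of $n$,
\[
-v_n(z)\le CR^{-2n}\|w\|_{L^1}+h<\tau_n .
\]
So there is $j$ with $-v_{j-1}(z)\ge\tau_{j-1}$ and $-v_j(z)<\tau_j$. We apply Lemma \ref{lem:disc} to $\Psi_j$ at $z$, with $G_0=\frac12\sqrt{\tau_{j-1}}$. Here $\bar G\le\sqrt{\tau_j}$ by Jensen's inequality, and $\log(R/r)\le6mL$. The coefficient of $\beta$ in that lemma is therefore at least $(c'L^{1/2}-C)\sqrt{\tau_j}\ge L^{-2n}$. Consequently $\Psi:=L^{2n}\sum_j\Psi_j$ satisfies
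\[
\Psi-|z|^2\in\SH_m(O),\qquad-CL^{-6}\le\Psi\le0 .
\]

Finally let $R'=L^{-2}$, so that $dd^c\varphi_{R'}\le C_3L^4\beta$ on $O$. Put
\[
F=\varphi_h+(C_3L^4\Psi-\varphi_{R'}).
\]
The bracket is $m$-subharmonic on $O$, so $\sigma_m(F)\ge\sigma_m(\varphi_h)\ge\sigma_m(w)$ there. Moreover $-\kappa(R')-CL^{-2}\le F\le0$, and $w=-2/L$ on $\partial O$. By the comparison principle, $w\ge F-2/L$ on $O$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $u=U_{g,\mu}$ and $0<t\le1$. Since $u$ has the continuous boundary values $g$, for every small $d$ we have $u_\delta-u\le t$ on $\Omega_d\setminus\Omega_{2d}$ whenever $\delta\le d$. Fix such a $d$, put $D=\Omega_d$, and let $b,C$ be given by Lemma \ref{lem:absorb}. Put $k_j=2^j$, $h_j=\exp(-2^{bk_j})$ and
\[
\e_j=2^{-k_j/m}+4\kappa(2^{-bk_j})+4C\,2^{-bk_j}+20\,t^{1-m}k_j\,\kappa(h_j).
\]
Condition \eqref{eq:Dini} says that $\int^\infty\kappa(\exp(-2^y))\,dy<\infty$. Thus the series $\sum_j\kappa(2^{-b2^j})$ and $\sum_k\kappa(\exp(-2^{bk}))$ converge, and so does $\sum_jk_j\kappa(h_j)$ by Cauchy condensation. Choose $j_0$ large, with $\sum_{j\ge j_0}\e_j\le t$.

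Let $v_{j_0}=u_\delta-t+2t\varphi$ on $D$. The set $\{v_{j_0}>u\}$ is contained in $\Omega_{2d}\cap\{u_\delta>u+t\}$. Since $u_\delta\downarrow u$ and $\mu(\Omega_{2d})<\infty$, its $\mu$-measure is at most $2^{-2k_{j_0}}$ for all small $\delta$. We construct by induction functions $v_j=V_j+2t\varphi$, with $V_j$ bounded and $m$-subharmonic on $D$, such that
\[
v_j-\e_j\le v_{j+1}\le v_j,\qquad\mu(\{v_j>u\})\le2^{-2k_j}.
\]
Given $v_j$, let $E=\{v_j>u+2^{-k_j/m}\}$. Then $\Ca(E)\le2^{-k_j}$ by Lemma \ref{lem:cap}. Let $w$ be given by Lemma \ref{lem:absorb} with $k=k_j$, and put $v'=v_j+4w-2^{-k_j/m}$. We have $\{v'>u\}\subset E$, and $\sigma_m(v')\ge4\sigma_m(\varphi_{h_j})$ on $E$. Apply Proposition \ref{prop:halving} $2k_j$ times to $v'$, with $\phi=\varphi_{h_j}$ and $\e=\kappa(h_j)$. It shows that $v_{j+1}:=v'-20\,t^{1-m}k_j\kappa(h_j)$ has the required properties.

For every $j\ge j_0$ we have $\{v_{j_0}>u+t\}\subset\{v_j>u\}$, so the former set is $\mu$-null. By Lemma \ref{lem:cap}, $v_{j_0}\le u+t$ on $D$. That is,
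\[
0\le u_\delta-u\le2t(1+\|\varphi\|_\infty)\quad\text{on }\Omega_d\ \text{ for all small }\delta .
\]
As $t$ and $d$ can be taken arbitrarily small, $u_\delta\to u$ locally uniformly. Hence $u$ is continuous in $\Omega$, and therefore on $\bar\Omega$.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}
After a translation and a dilation, we may assume that $\{|z|\le2\}\subset\Omega$. We use the construction of Section \ref{sec:tube} with $N=N_j=2^j$ for $j\ge j_0$, and denote the resulting objects by $\eta_j,\ell_j,Y_j,W_j,\vartheta_j$. The index $j_0$ is large, and in particular $\sum_j1/N_j\le A/6$.

{\it The subsolution.} The closed discs $\{|N_jz_1-4|\le1\}$ are pairwise disjoint. By Proposition \ref{prop:eta}, $(i)$, near any point at most one of the $\eta_j$ in a finite subfamily fails to be plurisubharmonic. Hence the uniformly convergent series
\[
\varphi_0=(C_1+1)|z|^2+\sum_{j\ge j_0}\eta_j
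\]
defines a function which is plurisubharmonic on $\Omega$ and continuous on $\bar\Omega$. It is bounded independently of $j_0$. Choose $c_0>\sup\varphi_0$, and then $A_1$ with $A_1\rho<\varphi_0-c_0$ on $\{|z|\le2\}$, both independent of $j_0$. Put
\[
\varphi=\max\{\varphi_0-c_0,\ A_1\rho\},\qquad\mu=\sum_{j\ge j_0}\mathbf 1_{W_j}\,\vartheta_j^m\wedge\beta^{n-m}.
\]
Then $\varphi\in\SH_m(\Omega)\cap\mathcal C^0(\bar\Omega)$ and $\varphi|_{\partial\Omega}=0$. The sets $W_j$ are disjoint and contained in $\{|z|<2\}$. On $W_j$, the function $\varphi$ is the sum of $(C_1+1)|z|^2+\eta_j$ and a bounded plurisubharmonic function. By Proposition \ref{prop:eta}, $(ii)$, we get $\mu\le\sigma_m(\varphi)$.

{\it Its modulus of continuity.} Let $\delta$ be small. The indices with $q^{10N_j}>\log\frac1\delta$ contribute at most $\sum10/N_j\le C/\log\log\frac1\delta$ to $\kappa_{\varphi_0}(\delta)$. There are at most $\log\log\frac1\delta$ other indices, and Proposition \ref{prop:eta}, $(iii)$ applies to each of them. Thus $\kappa_\varphi(\delta)=O(1/\log\log\frac1\delta)$.

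{\it The solution.} Let $U=U_{0,\mu}\le0$ and $\Phi=\max\{\varphi,\sum_j\ell_j\}$. By \eqref{eq:ell}, $\Phi$ is bounded, nonpositive and $m$-subharmonic. If $j_0$ is large, it equals $\varphi$ on each open set $W_j$. So $\sigma_m(\Phi)\ge\mu$, and $\Phi\le U$ by the comparison principle. Using \eqref{eq:ell} again, we find
\[
U\ge-\sum_j1/N_j\ge-A/6\qquad\text{on }\Omega\cap\{z_1=0\}.
\]
On the other hand, Proposition \ref{prop:osc} gives points $z^j\in Y_j$ with $U(z^j)<-A/3$. They satisfy $|z^j_1|\le5/N_j$ and $|(z^j)'|\le1$. A subsequence therefore converges to a point of $\Omega\cap\{z_1=0\}$, and $U$ is discontinuous at that point.
\end{proof}

\end{document}
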